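\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\CL}{\mu_{\mathrm{CL}}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Exponential convergence to the Cohen-Lenstra measure]{A short proof that cokernels of random matrices converge exponentially to the Cohen-Lenstra measure}
\author{Claude}
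\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Maples's theorem that an $n \times n$ matrix $A$ over $\Z_p$, with iid entries of min-entropy $\alpha$, satisfies
\[
  \PP(\coker A \cong G) = \frac{1}{\abs{\Aut G}} \prod_{k=1}^\infty (1-p^{-k}) + O(e^{-c\alpha n}).
\]
The constants are independent of $p$, $G$ and the entry distribution, throughout the range $\alpha \geq C_0 \log n/n$. The proof also bounds the total variation distance, and it applies over $\Z/N\Z$ with constants depending only on the number of primes dividing $N$.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$, the Cohen-Lenstra measure gives each finite abelian $p$-group $G$ the mass
\[
  \CL(G) := \frac{1}{\abs{\Aut G}} \prod_{k=1}^\infty (1-p^{-k}).
\]
It was proposed in \cite{CL} as a model for class groups of imaginary quadratic fields. Friedman and Washington \cite{FW} identified it as the limiting law of the cokernel of a Haar random matrix over $\Z_p$. Maples \cite{M13} found that the limit is the same for all non-degenerate iid entries, with an exponentially small error that is uniform in the prime. Our purpose is to give a simple proof of this result.

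Let $0 < \alpha < 1$. Following \cite{M13}, we say that a random variable $\xi \in \Z_p$ has \textbf{min-entropy} at least $\alpha$ if
\begin{equation} \label{eq:minentropy}
  \PP(\xi \equiv t \bmod p) \leq 1-\alpha \qquad \text{for every } t.
\end{equation}

\begin{theorem} \label{thm:padic}
There are absolute constants $c, C_0 > 0$ with the following property. Let $n \geq 2$, and let $A \in M(n,\Z_p)$ have iid entries of min-entropy at least $\alpha \geq C_0 \log n/n$. Then every finite abelian $p$-group $G$ satisfies
\[
  \PP(\coker A \cong G) = \CL(G) + O(e^{-c\alpha n}),
\]
with an absolute implied constant. The total variation distance between the law of $\coker A$ and $\CL$ is also $O(e^{-c\alpha n})$.
\end{theorem}

For $\xi \in \Z/N\Z$ we ask that \eqref{eq:minentropy} hold for each prime $p \mid N$. Write $\omega(N)$ for the number of these primes.

\begin{theorem} \label{thm:composite}
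Let $n \geq 2$, let $A \in M(n,\Z/N\Z)$ have iid entries of min-entropy at least $\alpha \geq C_0 \log n/n$, and let $B \in M(n,\Z/N\Z)$ be uniform. Then the laws of $\coker A$ and $\coker B$ are within $O(e^{-c\alpha n})$ in total variation. Here $c$, $C_0$ and the implied constant depend only on $\omega(N)$.
\end{theorem}

Lifting entries from $\Z/p\Z$ to $\Z_p$, and using the law of the rank under $\CL$ \cite[Theorem~6.3]{CL}, we obtain the following from Theorem~\ref{thm:padic}.

\begin{corollary}
If $A \in M(n,\Z/p\Z)$ has iid entries of min-entropy at least $\alpha \geq C_0\log n/n$, then for $0 \leq k \leq n$,
\[
  \PP(\rank A = n-k) = p^{-k^2} \frac{\prod_{i>k} (1-p^{-i})}{\prod_{i=1}^k (1-p^{-i})} + O(e^{-c\alpha n}),
\]
with absolute constants.
\end{corollary}

The condition $\alpha \geq C_0 \log n/n$ holds for any fixed entry distribution once $n$ is large. It is not written in \cite{M13}, but it appears in the finite field version in \cite{NP}, and it is needed if the constants are to be absolute. Indeed, take entries in $\{0,1\}$ that equal $1$ with probability $\alpha = \log n/(2n)$. Then $A$ has a zero column with probability tending to $1$, although $\CL(0) > 1/4$ and $e^{-c\alpha n} \to 0$. After decreasing $c$, both theorems hold for \emph{all} $n$ and $\alpha$ with error $O(ne^{-c\alpha n})$, since this bound is trivial in the excluded range.

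Other proofs of universality are known. Wood's moment method \cite{W} gives convergence for a fixed prime without a rate, and Nguyen and Wood \cite{NW} extended it to sparse entries. Lvov \cite{L} used Lindeberg replacement to obtain an explicit exponential rate over finite local rings, with an implied constant that depends on the ring and on the entry distribution. Shen \cite{S} obtained rates for symmetric and alternating matrices at a fixed set of primes. Uniformity in $p$ is a substantial further requirement. Letting $p \to \infty$ in Theorem~\ref{thm:padic} recovers the theorem of Kahn, Koml\'os and Szemer\'edi \cite{KKS} that a random sign matrix is singular with exponentially small probability. Over finite fields, Maples's uniform estimates \cite{M10} were corrected by Nguyen and Paquette \cite{NP} and simplified by Eberhard \cite{E}.

Our proof replaces the columns of $A$ by uniform ones, one at a time, as in \cite{L}. We compare probabilities only for small groups $G$, because the large groups have small total mass under $\CL$. Each replacement is then controlled by a single Fourier sum attached to the span of the other $n-1$ columns. The Young tableaux and enlarged submodules of \cite{M13} are not needed.

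To bound this sum we keep Maples's division into sparse, unsaturated and semi-saturated submodules, and the swapping method of \cite{KKS, TV06, TV07}, which has its roots in work of Hal\'asz \cite{Hal}. All three cases become short once frequencies are measured by a norm that satisfies the triangle inequality (compare the norm in \cite{TV08}). The swapping lemma follows by packing disjoint balls, in place of Kneser's theorem. It fails only in the presence of a normal vector with $O(1/\alpha)$ non-zero entries, so the sparse case is a geometric series. The semi-saturated case follows by a change of measure to uniform columns, with no enumeration of submodules. We also use no decomposition by combinatorial codimension. For real matrices, a swapping argument with a single threshold appears in \cite{HKSS}, and a comparison inequality derived from Kesten's anticoncentration theorem appears in \cite{HKS}.

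Beyond elementary algebra, the two theorems rely only on the classical formulas \eqref{eq:FW} and \eqref{eq:Hall} below. A reader interested only in Theorem~\ref{thm:padic} may take $\omega = 1$ throughout, and skip Section~\ref{sec:composite} and the second half of the proof of Lemma~\ref{lem:exchange}.

\section{Notation} \label{sec:notation}

We work over $R = \Z/q\Z$, where $q \geq 2$ has $\omega$ distinct prime factors. The constants $c$, $C_0$ and those implied by $O(\cdot)$ depend only on $\omega$, and $c \leq 1$ may decrease from line to line. We always assume that $n \geq 2$ and $\alpha n \geq C_0 \log n$ with $C_0$ large. Thus $n$ and $\alpha n$ exceed any given constant, and a factor of $n$ can be absorbed into $e^{-c\alpha n}$.

Let $\xi, \xi' \in R$ be independent copies of an entry. Let $X \in R^n$ have iid coordinates distributed as $\xi$, and let $U \in R^n$ be uniform. We write $e_q(t) = \exp(2\pi i t/q)$ and $[n] = \{1,\dots,n\}$. For a submodule $V \subseteq R^n$ put
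\[
  V^\perp := \{v \in R^n \mid v \cdot x = 0 \text{ for all } x \in V\},
\]
so that $\abs{V^\perp} = \abs{R^n/V}$. For $a \in R$ and a vector $v$ over $R$, define
\[
  \psi(a) := 1 - \abs{\EE\, e_q(a\xi)}^2 = \tfrac12 \EE\, \abs{1 - e_q(a(\xi-\xi'))}^2,
  \qquad
  \norm{v} := \Big( \sum_i \psi(v_i) \Big)^{1/2}.
\]
Since $\abs{1-zw} \leq \abs{1-z} + \abs{1-w}$ on the unit circle, Minkowski's inequality gives
\[
  \norm{v \pm w} \leq \norm{v} + \norm{w}.
\]
Since $1-x \leq e^{-x}$, we also have
\begin{equation} \label{eq:fourier}
  \abs{\EE\, e_q(v \cdot X)} \leq e^{-\norm{v}^2/2}.
\end{equation}
This last bound holds trivially with $U$ in place of $X$.

\section{The column replacement process}

\subsection{Statement of the equidistribution proposition}

For a submodule $V \subseteq R^n$ let
\[
  \Delta(V) := \frac{1}{\abs{V^\perp}} \sum_{v \in V^\perp \setminus \{0\}} e^{-\norm{v}^2/2} \leq 1.
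\]
By Fourier inversion and \eqref{eq:fourier}, every coset of $V$ satisfies
\begin{equation} \label{eq:coset}
  \big| \PP(X \in x+V) - \PP(U \in x+V) \big| \leq \Delta(V).
\end{equation}

\begin{proposition} \label{prop:main}
Let $X_1, \dots, X_{n-1} \in R^n$ be independent, each distributed either as $X$ or as $U$, and let $W$ be their span. Then $\EE\, \Delta(W) = O(e^{-c\alpha n})$.
\end{proposition}

We prove this in Section~\ref{sec:equi}. First we deduce the theorems, with the help of two classical formulas. If $B \in M(n,\Z_p)$ is Haar random and $G$ is a finite abelian $p$-group of rank $r$, then by \cite{FW}
\begin{equation} \label{eq:FW}
  \PP(\coker B \cong G) = \frac{1}{\abs{\Aut G}} \prod_{i=1}^n (1-p^{-i}) \prod_{i=n-r+1}^n (1-p^{-i})
\end{equation}
when $r \leq n$, and the probability is zero otherwise. Hall's identity \cite{Hall} states that
\begin{equation} \label{eq:Hall}
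  \sum_{\abs{G} = p^k} \frac{1}{\abs{\Aut G}} = p^{-k} \prod_{i=1}^k (1-p^{-i})^{-1},
\end{equation}
where the sum runs over isomorphism classes of abelian groups.

\subsection{Matrices over the $p$-adic integers}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
Let $B$ be Haar random and let $G$ have order $g$. We claim that
\begin{equation} \label{eq:pointwise}
  \abs{\PP(\coker A \cong G) - \PP(\coker B \cong G)} = O(g^3 n e^{-c\alpha n}).
\end{equation}
Put $q = pg$. As $q$ exceeds the exponent of $G$, a finitely generated $\Z_p$-module $Q$ is isomorphic to $G$ exactly when $Q/qQ$ is. We may therefore reduce both matrices modulo $q$.

Pass from $A$ to $B$ by replacing one column at a time. At a given step, condition on the other $n-1$ columns and let $W$ be their span. Put
\[
  M := R^n/W, \qquad E := \{x \in M \mid M/\langle x \rangle \cong G\}.
\]
The step changes the conditional probability of having cokernel $G$ by $\abs{\PP(X+W \in E) - \PP(U+W \in E)}$. By \eqref{eq:coset}, this is at most
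\[
  \min(\abs{E}, \abs{M \setminus E}) \, \Delta(W).
\]
The minimum is at most $g^3$. To see this, suppose that $E$ is not empty, so that $\abs{M} \leq qg = pg^2$. If $g > 1$, then $pg^2 \leq g^3$. If $g = 1$, then $\abs{M} \leq p$, so $M \setminus E \subseteq \{0\}$. Taking expectations with Proposition~\ref{prop:main} and summing over the $n$ steps proves \eqref{eq:pointwise}.

For probability measures $P, P'$ on a countable set of modules and any $Z \geq 1$, we have
\begin{equation} \label{eq:tv}
  \TV(P,P') = \sum_G (P'(G) - P(G))_+ \leq \sum_{\abs{G} \leq Z} \abs{P(G) - P'(G)} + P'(\abs{G} > Z).
\end{equation}
Let $P$ be the law of $\coker A$, let $P' = \CL$, and let $Z = e^{c\alpha n/6}$, with $c$ as in \eqref{eq:pointwise}. There are at most $g$ abelian groups of order $g$, so the errors \eqref{eq:pointwise} for $\abs{G} \leq Z$ add up to $O(Z^5 n e^{-c\alpha n}) = O(n/Z)$. These groups have rank at most $n/4$, so \eqref{eq:FW} gives
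\[
  \PP(\coker B \cong G) = \CL(G) \big(1 + O(2^{-n/2})\big).
\]
Finally, \eqref{eq:Hall} gives $\CL(\abs{G} = p^k) \leq p^{-k}$, and hence $\CL(\abs{G} > Z) \leq 2/Z$. Thus $\TV(P,\CL) = O(n/Z + 2^{-n/2})$, which proves both assertions.
\end{proof}

\subsection{Matrices over $\Z/N\Z$} \label{sec:composite}

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
We first prove \eqref{eq:pointwise} for a $\Z/N\Z$-module $G$ of order $g$. Let $m = \gcd(N,g^2)$, and let $\mathcal{P}$ be the set of primes dividing $N$ but not $g$. Checking one prime at a time, we see that a finite $\Z/N\Z$-module $Q$ is isomorphic to $G$ exactly when $Q/mQ \cong G$ and $Q = pQ$ for all $p \in \mathcal{P}$.

Define $W$, $M$ and $E$ as before, with $q = N$, and suppose that $E$ is not empty. Then $\abs{M/mM} \leq mg \leq g^3$. For $p \in \mathcal{P}$ the group $M/pM$ is cyclic, and it is non-zero because $W$ has $n-1$ generators. Hence
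\[
  1_E = 1_{E_0} \prod_{p \in \mathcal{P}} (1 - 1_{pM}),
\]
where $E_0$ is a union of at most $g^3$ cosets of $mM$. Expand the product. By the Chinese remainder theorem, $1_E$ is a signed sum of indicators of cosets of submodules $dM$. Here $d$ ranges over the divisors $m\prod_{p \in I} p$ of $N$ with $I \subseteq \mathcal{P}$, and each $d$ accounts for at most $g^3$ cosets. A coset of $dM$ corresponds to a coset of $W \bmod d$ in $(\Z/d\Z)^n$. Applying \eqref{eq:coset} and Proposition~\ref{prop:main} with modulus $d$, for each of the at most $2^\omega$ values $d > 1$, gives \eqref{eq:pointwise}.

The $p$-part of $\coker B$ is a quotient of the cokernel of a Haar random matrix over $\Z_p$. That cokernel is almost surely finite, and by \eqref{eq:FW} and \eqref{eq:Hall} it has order $p^k$ with probability at most $4p^{-k}$. Therefore $\PP(\abs{\coker B} > Z) \leq 8\omega Z^{-1/\omega}$. Now \eqref{eq:tv}, with the same $Z$ as before, bounds the total variation distance by $O(n/Z + Z^{-1/\omega})$.
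\end{proof}

\section{Equidistribution modulo a random submodule} \label{sec:equi}

\subsection{Types of submodules}

Fix the parameters
\[
  L := 10^4, \qquad K := 9L^4, \qquad \theta := \frac{1}{2K}, \qquad c_0 := \frac{\theta}{20\omega}, \qquad \eps := e^{-c_0\alpha n}.
\]
We call a submodule $V \subseteq R^n$
\begin{description}
  \item[sparse] if $V^\perp$ contains a non-zero $v$ with $\abs{\supp v} < K/\alpha$;
  \item[unsaturated] if $V$ is not sparse, $\Delta(V) > \eps$ and $\Delta(V) > 1/(2\abs{V^\perp})$;
  \item[semi-saturated] if $\eps < \Delta(V) \leq 1/(2\abs{V^\perp})$.
\end{description}
Every other submodule has $\Delta(V) \leq \eps$. Since $\Delta \leq 1$, Proposition~\ref{prop:main} will follow once we show that $W$ belongs to each of the three types with probability $O(e^{-c\alpha n})$. We will use repeatedly that, by \eqref{eq:coset}, each $X_j$ satisfies
\begin{equation} \label{eq:upper}
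  \PP(X_j \in V) \leq \abs{V^\perp}^{-1} + \Delta(V).
\end{equation}

\subsection{Analytic and combinatorial tools}

\begin{lemma} \label{lem:multiples}
Let $v$ be a vector over $R$ with exactly $k$ non-zero coordinates. Then some multiple $sv$ has $\norm{sv}^2 \geq \alpha k$. Moreover, for every $\lambda > 0$,
\[
  \frac1q \sum_{s \in R} e^{-\lambda \norm{sv}^2} \leq \frac{1 + e^{-\lambda\alpha k/4}}{2}.
\]
\end{lemma}

\begin{proof}
The annihilator of a non-zero $a \in R$ lies in $pR$ for some prime $p \mid q$. Hence
\[
  \frac1q \sum_{s \in R} \psi(sa) = \PP(a(\xi-\xi') \neq 0) \geq \PP(\xi \not\equiv \xi' \bmod p) \geq \alpha.
\]
Summing over the coordinates of $v$, we find $s_0$ with $\norm{s_0v}^2 \geq \alpha k$. For every $s$, the triangle inequality shows that $sv$ or $(s_0-s)v$ has squared norm at least $\alpha k/4$. So at least half of all $s \in R$ satisfy $\norm{sv}^2 \geq \alpha k/4$.
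\end{proof}

Let $Y \in R^n$ have iid coordinates, each of which is a copy of $\xi-\xi'$ with probability $\theta$ and is zero otherwise. We need Odlyzko's bound \cite{O} for this vector.

\begin{lemma} \label{lem:odlyzko}
If $p \mid q$ and $F \subseteq \F_p^n$ is a subspace of codimension $d$, then $\PP(Y \bmod p \in F) \leq e^{-\theta\alpha d}$.
\end{lemma}

\begin{proof}
A coordinate of $Y$ is non-zero modulo $p$ with probability between $\theta\alpha$ and $\theta$, so it takes no residue with probability above $1-\theta\alpha$. On $F$, some $d$ coordinates are determined by the rest. Condition on the rest.
\end{proof}

\subsection{Sparse submodules}

Suppose that $W$ is sparse. Passing to a multiple of the sparse vector that has prime order $p$, we see that fewer than $K/\alpha$ rows of the matrix $[X_1 \cdots X_{n-1}]$ are linearly dependent modulo $p$. Take a minimal dependent subset of these rows, say of size $k$. Its rank is $k-1$, and this rank is attained on some $k-1$ columns.

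Fix $p$, the $k$ rows and the $k-1$ columns, and condition on those columns. They determine the linear relation $u$ among the rows up to a scalar, and $u$ must have exactly $k$ non-zero coordinates. Each of the other $n-k \geq n/2$ columns must be orthogonal to $v = (q/p)u \in R^n$. By \eqref{eq:fourier} and Lemma~\ref{lem:multiples},
\[
  \PP(v \cdot X_j = 0) \leq \frac1q \sum_{s \in R} e^{-\norm{sv}^2/2} \leq \frac{1 + e^{-\alpha k/8}}{2} \leq e^{-c_1\alpha k},
\]
where $c_1 > 0$ is absolute because $\alpha k < K$. Summing over all choices gives
\[
  \PP(W \text{ is sparse}) \leq \omega \sum_{k \geq 1} \big( n^2 e^{-c_1\alpha n/2} \big)^k = O(e^{-c\alpha n}).
\]

\subsection{Unsaturated submodules}

Such a submodule is much more likely to contain $Y$ than $X_j$, by the following lemma. Its proof is in Section~\ref{sec:swap}.

\begin{lemma} \label{lem:swap}
If $V$ is not sparse, then $\Delta(V) \leq (4/L)\, \PP(Y \in V)$.
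\end{lemma}

For unsaturated $V$, this lemma and \eqref{eq:upper} give
\begin{equation} \label{eq:gain}
  \PP(Y \in V) \geq \eps, \qquad \PP(X_j \in V) \leq 3\Delta(V) \leq \frac{12}{L}\, \PP(Y \in V).
\end{equation}
We will exchange $t := \lfloor n/2 \rfloor$ of the columns for $t+\ell$ copies of $Y$. Here $\ell := 0$ if $\omega = 1$, and $\ell := \lceil 8\omega/(\theta\alpha) \rceil$ otherwise. In either case $t + \ell \leq n$ and $\eps^{-\ell} \leq e^{9n/20} \leq 2^n$.

\begin{lemma} \label{lem:exchange}
Suppose that $x_1, \dots, x_{n-1}$ generate $V$ and that $\PP(Y \in V) \geq \eps$. Let $Y_1, \dots, Y_{t+\ell}$ be independent copies of $Y$, each conditioned to lie in $V$. With probability at least $1/2$, there is a set $\sigma \subseteq [n-1]$ of size $t$ such that the $Y_a$ and the $x_j$ with $j \notin \sigma$ together generate $V$.
\end{lemma}

\begin{proof}
\emph{The case of a prime power $q$.} Let $p \mid q$. By Lemma~\ref{lem:odlyzko}, each $Y_a$ lies modulo $p$ in the span of its predecessors with probability at most $\eps^{-1}e^{-\theta\alpha n/2} \leq 1/(2n)$. So with probability at least $1/2$ the $Y_a$ are linearly independent in $R^n/pR^n$, and hence in $V/pV$. The Steinitz exchange lemma in $V/pV$ now supplies $\sigma$, since any subset of $V$ that spans $V/pV$ generates $V$.

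\emph{The case $\omega > 1$.} Suppose that there is no such $\sigma$. Choose a minimal $\tau \subseteq [n-1]$ such that the $Y_a$ and the $x_j$ with $j \in \tau$ generate $V$. Fewer than $t$ indices lie outside $\tau$, so $\abs{\tau} \geq n/2$. By minimality, for each $j \in \tau$ there are a prime $p \mid q$ and a homomorphism $\phi_j : V \to \F_p$ that is non-zero on $x_j$, but vanishes on every $Y_a$ and on every other $x_i$ with $i \in \tau$. One prime $p$ serves for all $j$ in some set $J \subseteq \tau$ with $\abs{J} \geq n/(2\omega)$. Put
\[
  V_0 := pV + \langle x_i \mid i \in \tau \setminus J \rangle, \qquad V_a := V_0 + \langle Y_1, \dots, Y_a \rangle.
\]
The $\F_p$-space $V/V_0$ has dimension less than $\abs{J} + t$. The $\phi_j$ with $j \in J$ are independent functionals on it that vanish on every $Y_a$. The $Y_a$ therefore span a subspace of $V/V_0$ of codimension at least $\abs{J}$ and dimension less than $t$. It follows that there are $\ell$ indices $a$ for which
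\begin{equation} \label{eq:dependent}
  \dim(V/V_{a-1}) \geq n/(2\omega) \qquad \text{and} \qquad Y_a \in V_{a-1}.
\end{equation}

Fix $p$, the set $\tau \setminus J$ and these $\ell$ indices, which can be done in at most $\omega 4^n$ ways. Then $V_{a-1}$ is determined by $Y_1, \dots, Y_{a-1}$. If the finite group $R^n/V_{a-1}$ contains a copy of $\F_p^d$, then its $p$-rank is at least $d$, so the image of $V_{a-1}$ in $\F_p^n$ has codimension at least $d$. By Lemma~\ref{lem:odlyzko}, the event \eqref{eq:dependent} thus has probability at most $\eps^{-1} e^{-\theta\alpha n/(2\omega)} \leq e^{-\theta\alpha n/(4\omega)}$, given the earlier vectors. The total probability of failure is at most
\[
  \omega 4^n e^{-\ell\theta\alpha n/(4\omega)} \leq \omega 4^n e^{-2n} \leq 1/2. \qedhere
\]
\end{proof}

Now let $Y_1, \dots, Y_{t+\ell}$ be unconditioned copies of $Y$, independent of each other and of the $X_j$. For $\sigma \subseteq [n-1]$ of size $t$, let $W_\sigma$ be the span of the $Y_a$ and the $X_j$ with $j \notin \sigma$. If $V$ is unsaturated, then Lemma~\ref{lem:exchange} gives
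\begin{align*}
  \tfrac12\, \PP(W = V)\, \PP(Y \in V)^{t+\ell}
  &\leq \PP(W = V \text{ and } W_\sigma = V \text{ for some } \sigma) \\
  &\leq \sum_\sigma \PP(W_\sigma = V) \prod_{j \in \sigma} \PP(X_j \in V).
\end{align*}
By \eqref{eq:gain}, it follows that
\[
  \PP(W = V) \leq 2\eps^{-\ell} (12/L)^t \sum_\sigma \PP(W_\sigma = V).
\]
Sum over all unsaturated $V$. There are at most $2^n$ sets $\sigma$, and each contributes total probability at most $1$. Since $t \geq n/3$ and $12/L \leq 8^{-3}$, we conclude that
\[
  \PP(W \text{ is unsaturated}) \leq 2 \cdot 2^n \cdot 8^{-n} \cdot 2^n = 2^{1-n}.
\]

\subsection{The swapping lemma} \label{sec:swap}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Each coordinate of $Y$ has Fourier transform $1 - \theta\psi \geq e^{-2\theta\psi} = e^{-\psi/K}$. By Fourier inversion,
\[
  \abs{V^\perp}\, \PP(Y \in V) \geq S := \sum_{v \in V^\perp} e^{-\norm{v}^2/K}.
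\]
So it is enough to show that the sum of $e^{-\norm{v}^2/2}$ over non-zero $v \in V^\perp$ is at most $4S/L$.

Let $D := \{v \in V^\perp \mid \norm{v} \leq L\}$. Outside this ball we have
\[
  e^{-\norm{v}^2/2} \leq e^{-L^2/4} e^{-\norm{v}^2/4} \leq L^{-1} e^{-\norm{v}^2/K},
\]
so these terms contribute at most $S/L$. If $D = \{0\}$, we are done.

Otherwise take a non-zero $v \in D$. As $V$ is not sparse, Lemma~\ref{lem:multiples} shows that some multiple of $v$ has norm at least $\sqrt{K} = 3L^2$. Along the sequence $0, v, 2v, \dots$ the norm changes by at most $L$ at each step. Hence for each integer $0 \leq j < L$ there is a multiple $w_j$ of $v$ with
\[
  3jL \leq \norm{w_j} < (3j+1)L.
\]
Distinct $w_j$ are more than $2L$ apart, so the $L$ translates $w_j + D$ are disjoint. They lie in $V^\perp$, and their elements have norm less than $3L^2$. Therefore $S \geq L\abs{D}/e$, and the terms in $D$ contribute at most $\abs{D} \leq 3S/L$.
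\end{proof}

\subsection{Semi-saturated submodules}

Let $W'$ be the span of $n-1$ independent copies of $U$, and let $V$ be a semi-saturated submodule that can be generated by $n-1$ elements. Uniform elements of $V$ generate $V$ exactly when they span $V/pV$ for each $p \mid q$. For $n-1$ elements these events are independent, and each has probability at least $\prod_{i \geq 1}(1-2^{-i}) > 1/4$. Thus $\PP(W' = V) \geq 4^{-\omega} \abs{V^\perp}^{-(n-1)}$. On the other hand, \eqref{eq:upper} gives $\PP(X_j \in V) \leq 3/(2\abs{V^\perp})$. Hence
\begin{equation} \label{eq:change}
  \PP(W = V) \leq 4^\omega (3/2)^n\, \PP(W' = V).
\end{equation}
This holds trivially if $V$ needs more than $n-1$ generators.

Call a non-zero $v \in R^n$ \textbf{structured} if it has order at most $1/\eps$ and $e^{-\norm{v}^2/2} \geq \eps$. If $V$ is semi-saturated, then $\abs{V^\perp} < 1/\eps$ and $\Delta(V) > \eps$, so $V^\perp$ contains a structured vector.

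A vector of order $m > 1$ has all its coordinates in $aR$, where $a = q/m$ and $\abs{aR} = m$. Put $\lambda = 8/\alpha$. By Markov's inequality and the one-coordinate case of Lemma~\ref{lem:multiples}, the number of structured vectors of order $m$ is at most
\[
  \eps^{-2\lambda} \Big( \sum_{b \in aR} e^{-\lambda\psi(b)} \Big)^n
  \leq e^{16c_0n} \Big( m\, \frac{1+e^{-2}}{2} \Big)^n
  \leq e^{16c_0n} (3m/5)^n.
\]
Each of them is orthogonal to $W'$ with probability $m^{-(n-1)}$. Summing \eqref{eq:change} over semi-saturated $V$, and using $c_0 < 1/400$, we obtain
\[
  \PP(W \text{ is semi-saturated})
  \leq 4^\omega (9/10)^n e^{16c_0n} \sum_{m \leq 1/\eps} m
  \leq 4^\omega (9/10)^n e^{18c_0n}
  \leq 4^\omega e^{-n/20}.
\]
This completes the proof of Proposition~\ref{prop:main}. \qed

\begin{thebibliography}{99}

\bibitem{CL} H.~Cohen and H.~W. Lenstra, Jr., \emph{Heuristics on class groups of number fields}, Number Theory, Noordwijkerhout 1983, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

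\bibitem{E} S.~Eberhard, \emph{The characteristic polynomial of a random matrix}, Combinatorica 42 (2022), 491--527.

\bibitem{FW} E.~Friedman and L.~C. Washington, \emph{On the distribution of divisor class groups of curves over a finite field}, Th\'eorie des nombres (Quebec, 1987), de Gruyter, 1989, 227--239.

\bibitem{Hal} G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977), 197--211.

\bibitem{Hall} P.~Hall, \emph{A partition formula connected with Abelian groups}, Comment. Math. Helv. 11 (1938), 126--129.

\bibitem{HKS} Z.~Hunter, M.~Kwan and L.~Sauermann, \emph{Exponential anticoncentration of the permanent}, arXiv:2509.22577.

\bibitem{HKSS} Z.~Hunter, M.~Kwan, L.~Sauermann and M.~Sawhney, \emph{On random matrices with large corank}, preprint, 2025.

\bibitem{KKS} J.~Kahn, J.~Koml\'os and E.~Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. 8 (1995), 223--240.

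\bibitem{L} N.~Lvov, \emph{Universality results for random matrices over finite local rings}, arXiv:2601.10821.

\bibitem{M10} K.~Maples, \emph{Singularity of random matrices over finite fields}, arXiv:1012.2372.

\bibitem{M13} K.~Maples, \emph{Cokernels of random matrices satisfy the Cohen-Lenstra heuristics}, arXiv:1301.1239.

\bibitem{NP} H.~H. Nguyen and E.~Paquette, \emph{Surjectivity of near-square random matrices}, Combin. Probab. Comput. 29 (2020), 267--292.

\bibitem{NW} H.~H. Nguyen and M.~M. Wood, \emph{Random integral matrices: universality of surjectivity and the cokernel}, Invent. Math. 228 (2022), 1--76.

\bibitem{O} A.~M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A 47 (1988), 124--133.

\bibitem{S} J.~Shen, \emph{Quantative universality for cokernels of matrices with symmetries}, arXiv:2601.09704.

\bibitem{TV06} T.~Tao and V.~Vu, \emph{On random $\pm1$ matrices: singularity and determinant}, Random Structures Algorithms 28 (2006), 1--23.

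\bibitem{TV07} T.~Tao and V.~Vu, \emph{On the singularity probability of random Bernoulli matrices}, J. Amer. Math. Soc. 20 (2007), 603--628.

\bibitem{TV08} T.~Tao and V.~Vu, \emph{Random matrices: the circular law}, Commun. Contemp. Math. 10 (2008), 261--307.

\bibitem{W} M.~M. Wood, \emph{Random integral matrices and the Cohen-Lenstra heuristics}, Amer. J. Math. 141 (2019), 383--398.

\end{thebibliography}

\end{document}
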